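\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Sharp $L^p$ estimates without separation]{Sharp $L^p$ estimates for the homogenization of the Stokes problem without separation of the holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stokes equations in a domain perforated by $N$ moving balls of radius of order $1/N$, which may be arbitrarily close to one another. We bound from above and from below the distance to the solution of the Stokes-Brinkman problem. The bounds are linear in the data, and the geometry enters through one explicit measure of clustering. We prove that this dependence is optimal, which gives a necessary and sufficient condition for the Brinkman limit. For dilute holes we determine the order of the error in $L^p$ for all $p\le6$. For independent random holes we show that the mean-square error is exactly of order $1/N$.
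\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega\subset\R^3$ is a smooth, bounded and connected open set. We remove from it $N$ balls $B_i=B(x_i,a_i)$, of radii $a_i=r_i/N$, whose closures are disjoint and lie in $\Omega$. Each ball has a velocity $V_i\in\R^3$, and all these data depend on $N$. The velocity of the fluid solves
\begin{equation}\label{stokes}
\left\{\begin{array}{ll}
-\Delta u^N+\nabla P^N=0,\quad \div u^N=0,&\text{in }\Omega\setminus\bigcup_i\overline{B_i},\\[2pt]
u^N=V_i\ \text{ on }\partial B_i,\quad u^N=0\ \text{ on }\partial\Omega,
\end{array}\right.
\end{equation}
and is extended by $V_i$ in $B_i$. With $m_i=6\pi a_i$, the empirical density and flux are
$$
\rho^N=\sum_im_i\delta_{x_i},\qquad j^N=\sum_im_iV_i\delta_{x_i}.
$$
Desvillettes, Golse and Ricci \cite{DGR} proved that, if the holes are dilute and these measures converge to $\rho$ and $j$, then $u^N$ converges weakly to the solution of the Stokes-Brinkman problem
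\begin{equation}\label{brinkman}
-\Delta\bar u+\rho\bar u+\nabla\bar P=j,\quad\div\bar u=0\quad\text{in }\Omega,\qquad\bar u=0\quad\text{on }\partial\Omega.
\end{equation}
We write $\bar u=S_\rho j$, and $S=S_0$ for the Stokes solution operator. Our aim is to find the size of $u^N-\bar u$.

\medskip

The question goes back to the work of Cioranescu and Murat \cite{CM} and Allaire \cite{All} on periodic holes at rest; see \cite{JLP} for rates in that setting. For \eqref{stokes}, the first quantitative result is due to Mecherbet and Hillairet \cite{MH}. They assume $r_i\le R_0$, a bound on the kinetic energy, and
\begin{equation}\label{D}\tag{D}
\dist(B_i,B_k)\ge C_0N^{-1/3}\quad(i\ne k),\qquad\dist(B_i,\partial\Omega)\ge C_0N^{-1/3}.
\end{equation}
Let $\|\cdot\|_{BL}$ be the norm dual to $C^{0,1}(\bar\Omega)$. For $p<3/2$, they bound $\|u^N-\bar u\|_{L^p}$ by
$$
\|j^N-j\|_{BL}+\|\rho^N-\rho\|_{BL}+N^{-1/3}
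$$
when $R_0/C_0^3$ is small and $j\in L^q$ with $q>3$. Without these two conditions, the last two terms are raised to the power $1/3$. Under \eqref{D} again, Eden and H\"ofer \cite{EH} recently obtained, for growing spheres, a corrected $H^1$ estimate in terms of the $2$-Wasserstein distance, with rate $N^{-1/3}$.

The derivation of the Vlasov-Stokes equations (see \cite{HMS}) calls for weaker assumptions than \eqref{D}. Convergence without rate holds under non-concentration conditions when the gaps are much larger than the radii \cite{Hil} or comparable to them \cite{GV}, and for random clusters of holes at rest \cite{GH}. For random moving spheres in $\R^3$, Carrapatoso and Hillairet \cite{CH} bound the mean error by small powers of the distances between the data. For independent spheres in $\R^3$ with $\rho\in W^{1,\infty}$ and $j\in H^1$, H\"ofer and Jansen \cite{HJ} obtain the rate $N^{-\beta}$ in probability for every $\beta<1/2$, and Gaussian fluctuations. They bound the mean-square error by $C/N$ outside the event that two spheres are close, and raise the question of removing this restriction.

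\medskip

We impose no lower bound on the distances between the holes, nor on their distance to $\partial\Omega$. Writing $tB$ for the concentric dilate of a ball $B$, our standing assumptions are:
\begin{itemize}
\item the normalized radii are bounded:
\begin{equation}\label{H1}\tag{H1} r_i\le R_0;\end{equation}
\item neighbouring balls have comparable sizes: for some $\kappa\in(0,1]$,
\begin{equation}\label{H2}\tag{H2} a_k\ge\kappa a_i\quad\text{whenever }3B_i\cap3B_k\ne\emptyset;\end{equation}
\item the kinetic energy is bounded:
\begin{equation}\label{H3}\tag{H3} \sum_im_i|V_i|^2\le E_0^2.\end{equation}
\end{itemize}
Assumption \eqref{H2} is automatic for identical balls, and follows from \eqref{D} for large $N$. We take any $0\le\rho\in L^\infty(\Omega)$ and $j\in L^2(\Omega)$, we set $\bar E=E_0+\|j\|_{L^2}$, and we fix a constant $M\ge1+70\|\rho\|_{L^\infty}$.

We measure clustering by the excess of the Coulomb potential created by the neighbours of a hole over that of a bounded density:
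$$
T_i(\delta)=\sum_{0<|x_k-x_i|<\delta}\frac{m_k}{|x_k-x_i|},\qquad\lambda_i=\sup_{\delta>0}\big(T_i(\delta)-M\delta^2\big),\qquad\Lambda_i=\min(1,\lambda_i),
$$
$$
\Lambda^N=\Big(\sum_im_i\Lambda_i^2\Big)^{1/2},\qquad\eps^N=N^{-2/3}+\Lambda^N.
$$
Under \eqref{D} we have $T_i(\delta)\le CR_0C_0^{-3}\delta^2$, so that $\Lambda^N=0$ for $M$ large. In that case we always choose $M$ in this way. The data are compared through
$$
h^N=(j^N-j)-(\rho^N-\rho)\bar u,\qquad[h]_p=\|Sh\|_{L^p(\Omega)}.
$$
The seminorm $[h]_p$ is bounded by the norm of $h$ in $(H^2(\Omega))^*$ if $p\le2$, and by $\|h\|_{BL}$ if $p<3/2$, up to constants. Our results are the following.

\begin{thm}\label{thm1}
There are $K$ and $N_0$, depending only on $\Omega,R_0,\kappa,M$, such that for $N\ge N_0$ and $1\le p\le2$:
\begin{gather}
K^{-1}[h^N]_p-K\bar E\eps^N\le\|u^N-\bar u\|_{L^p}\le K[h^N]_p+K\bar E\eps^N,\label{main1}\\
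\|u^N-\bar u\|_{L^p}\le K\Big([j^N-j]_p+E_0\big(\|\rho^N-\rho\|_{H^{-2}(\Omega)}+\eps^N\big)\Big).\label{main2}
\end{gather}
For $2<p<4$ and $\nu=3/p-1/2$, with a constant depending also on $p$:
\begin{equation}\label{main3}
\|u^N-\bar u\|_{L^p}\le K_p\,\bar E^{1-\nu}\big(\|u^N-\bar u\|_{L^2}+\bar E/N\big)^\nu.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
For $1\le p<3/2$, $q>3$ and $N\ge N_0$, with $K$ depending also on $p,q$:
\begin{align*}
\|u^N-\bar u\|_{L^p}&\le K\big(\|j^N-j\|_{BL}+\|j\|_{L^q}\|\rho^N-\rho\|_{BL}+\bar E\eps^N\big),\\
\|u^N-\bar u\|_{L^p}&\le K\big(\|j^N-j\|_{BL}+E_0\|\rho^N-\rho\|_{BL}^{4/5}+E_0\eps^N\big).
\end{align*}
\end{cor}

The next theorem shows that $\Lambda^N$ is the right quantity. It concerns the worst error allowed by a given configuration of holes:
$$
\mathcal E^N=\sup\Big\{\|u^N-S_\rho j^N\|_{L^2}\ :\ \sum_im_i|V_i|^2\le1\Big\}.
$$

\begin{thm}\label{thm2}
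Assume that $r_i\ge\kappa R_0$ for all $i$, and that a fixed compact set $\omega\subset\Omega$ contains the centers and the support of $\rho$. Set $R^N=\|\rho^N-\rho\|_{H^{-2}(\Omega)}+N^{-2/3}$. There are $K$ and $N_0$, depending only on $\Omega,\omega,R_0,\kappa,M,\rho$, such that for $N\ge N_0$:
$$
K^{-1}(\Lambda^N+R^N)\le\mathcal E^N+R^N\le K(\Lambda^N+R^N).
$$
\end{thm}

Let $\sigma_i$ be the uniform probability measure on $\partial B_i$. Dirac masses are too singular for $p\ge3$, so we introduce
$$
h_*^N=\sum_im_i\big(V_i-\bar u(x_i)\big)\sigma_i-(j-\rho\bar u).
$$

\begin{thm}\label{thm3}
Under \eqref{D}, the bounds \eqref{main1} hold for all $1\le p\le6$, with $h_*^N$ in place of $h^N$, $\eps^N=N^{-2/3}$, and constants depending also on $C_0$. If moreover $\bar u\ne0$, there is $K$ independent of $N$ such that, for $N$ large and $1\le p\le6$:
$$
K^{-1}[h_*^N]_p\le\|u^N-\bar u\|_{L^p}\le K[h_*^N]_p,\qquad\|u^N-\bar u\|_{L^p}\ge K^{-1}N^{-2/3}.
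$$
\end{thm}

\begin{thm}\label{thm4}
Let $(x_i,r_i,V_i)_{i\le N}$ be independent, with a fixed common law on $\Omega\times[\kappa R_0,R_0]\times\R^3$ such that $x_1$ has a bounded density and $0<\mathbb E|V_1|^2<\infty$. Let $\rho=\mathbb E\rho^N$ and $j=\mathbb Ej^N$. Let $\mathcal O^N$ be the event that the closed balls are disjoint and contained in $\Omega$. There is $K$ such that, for $N$ large:
$$
K^{-1}N^{-1}\le\mathbb E\big[\|u^N-\bar u\|_{L^2}^2\,\big|\,\mathcal O^N\big]\le KN^{-1}.
$$
\end{thm}

Under \eqref{D}, Corollary \ref{cor} improves both theorems of \cite{MH}. The smallness condition disappears, the exponent $1/3$ becomes $4/5$, and the remainders $N^{-1/3}$ and $N^{-1/9}$ become $N^{-2/3}$, which is optimal by Theorem \ref{thm3}. Theorem \ref{thm4} gives, in a bounded domain, the estimate asked for in \cite{HJ}.

Theorem \ref{thm2} characterizes the Brinkman limit. Suppose that its assumptions hold and that $\rho^N\rightharpoonup\rho$. Under \eqref{H3}, $j^N$ has weak limits along subsequences, and these belong to $L^2$. Moreover, weak convergence of measures implies strong convergence in $(H^2)^*$. Hence \emph{$u^N$ converges to the Stokes-Brinkman solution, for all velocities satisfying \eqref{H3} and along all such subsequences, if and only if $\Lambda^N\to0$}. Sufficient conditions of Coulomb type appear in \cite{PV,GV}, and abstract criteria in terms of local capacities go back to Marchenko and Khruslov \cite{MK}.

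\medskip

We use the duality method of \cite{MH}, and we approximate solutions by forces spread on the spheres, as in \cite{GV,HJ}. The energy of $u^N$ is not bounded when holes nearly touch. We avoid it by showing that the forces in the dual problem stay bounded, by means of lubrication test functions in the spirit of \cite{HK,LX}. The lower bound in Theorem \ref{thm2} rests on a Stokes counterpart of the classical comparison between the capacity of a set and the length of its projections \cite[Chapter 9]{Mat}.

Section \ref{sec_prel} collects results on the Stokes and Stokes-Brinkman equations. Section \ref{sec_proofs} contains the proofs of the theorems, and Section \ref{sec_final} discusses their limits. The lubrication computation is in Appendix \ref{app}.

\medskip

We end with some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\oint$ for a mean value, and $(v)_i=\int v\,d\sigma_i$. Functions on $\Omega$ are extended by zero. The space $\cV$ of divergence-free fields of $H^1_0(\Omega)$ has the scalar product $(u,v)=\int\nabla u:\nabla v$. The fields vanishing on all the balls form the subspace $\cV^N$, and $\Pi$ is the orthogonal projection onto it. Thus $u^N$ is the field of $\cV$ which equals $V_i$ on each $B_i$ and is orthogonal to $\cV^N$. We set $B_i^*=\frac32B_i$, $d_i=\dist(x_i,\partial\Omega)$, and
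$$
\|v\|_{(i)}^2=\int_{B_i^*}\big(|\nabla v|^2+a_i^{-2}|v|^2\big),\quad|v|_{(i)}=\max_{n\le4}a_i^n\|\nabla^nv\|_{L^\infty(B_i^*)},\quad|c|_m^2=\sum_im_i|c_i|^2.
$$
Constants hidden in $\lesssim$ depend only on $\Omega,R_0,\kappa,M$ and the exponents, unless stated otherwise, and $N$ is always large. By \eqref{H2}, the balls $3B_i$ have bounded overlap.

\section{Preliminary results on the Stokes and Stokes-Brinkman equations}\label{sec_prel}

\subsection{The equations in a bounded domain}

We use four standard facts.
\begin{itemize}
\item[(F1)] For $0\le\varrho\in L^\infty$ and $6/5\le q<\infty$, $S_\varrho$ maps $L^q$ to $W^{2,q}$, with a norm controlled by $\Omega$, $q$ and $\|\varrho\|_\infty$ \cite[Theorem 2.2]{MH}. Since $H^2\subset C(\bar\Omega)$, the formula $\int S_\varrho h\cdot\phi=\langle h,S_\varrho\phi\rangle$ defines $S_\varrho h\in L^2$ for every finite measure $h$.
\item[(F2)] The Green tensor of $S$ satisfies $|G(x,y)|\lesssim|x-y|^{-1}$. It differs by a function smooth in $\Omega\times\Omega$ from the Oseen tensor $(I+n\otimes n)/(8\pi|x-y|)$, where $n=(x-y)/|x-y|$ \cite[Section IV.8]{Gal}.
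\item[(F3)] Let $B$ be a ball of radius $r\lesssim1$ centered in $\Omega$. If $v\in H^1(\Omega\cap B)$ solves the Stokes equations with source $f$ and vanishes on $\partial\Omega\cap B$, then \cite{GM,Kang}
$$
\|v\|_{L^\infty(\frac34B)}+r^{-1/2}\|\nabla v\|_{L^2(\frac34B)}\lesssim r^{-3/2}\|v\|_{L^2(B)}+r^{1/2}\|f\|_{L^2(B)}.
$$
If $B\subset\Omega$ and $f=0$, then $|\nabla^nv|\le C_nr^{-n}\|v\|_{L^\infty(B)}$ in $\frac12B$.
\item[(F4)] (Stokes' law.) For $c\in\R^3$, the convolution $U_i[c]$ of the Oseen tensor with $m_ic\,\sigma_i$ equals $c$ in $B_i$.
\end{itemize}

\begin{lemme}\label{lem_equiv}
If $0\le\varrho\lesssim1$ and $1\le p\le2$, then $[h]_p\lesssim\|S_\varrho h\|_p\lesssim[h]_p$.
\end{lemme}
\begin{proof}
We have $Sh=S_\varrho h+S[\varrho S_\varrho h]$ and $S_\varrho h=Sh-S_\varrho[\varrho Sh]$. By (F1), $S$ and $S_\varrho$ map $L^1$ to $L^2$.
\end{proof}

\subsection{The Stokes problem around close holes}

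We call \emph{obstacles} the balls and the exterior of $\Omega$. At the scale of the balls, $\partial\Omega$ is almost flat. Let $\eta>0$ be small in terms of $\kappa$. Two obstacles are \emph{in contact} if their distance is less than $\eta^3a$, where $a$ is the smallest radius of a ball among them. We then denote by $c$ the midpoint of the shortest segment between them, and we set $Z_c=B(c,\eta a)$. For $\eta$ small enough:
\begin{itemize}
\item[(G1)] The balls $10Z_c$ are disjoint, and each one meets only the two obstacles that define it. If $10Z_c$ meets $\frac54B_i$, it lies in $B_i^*$.
\item[(G2)] The ball $(1+\eta^4)B_i$ meets another obstacle only if they are in contact, and only inside the corresponding $Z_c$.
\end{itemize}
Indeed, by \eqref{H2}, every obstacle passing within $31\eta a$ of $c$ contains a ball of radius $\kappa a$ which passes as close. There cannot be three such obstacles for small $\eta$, by compactness, since three disjoint balls have no common boundary point. Together with \eqref{H2}, this gives (G1). For (G2), the intersection lies within $C(\kappa)\eta^2a$ of $c$.

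Each ball thus has a bounded number of contacts. We fix a cut-off $\chi_i$, equal to $1$ on $B_i$ and supported in $(1+\eta^4)B_i$. Derivatives of cut-offs always obey the natural scaling.

Our first lemma lifts data which are continuous across the contacts.

\begin{lemme}\label{lem_ext}
Let $\cJ\subset\{1,\dots,N\}$ and $O=\bigcup_{i\in\cJ}B_i^*$. Let $z\in H^1(O)$ be divergence-free, and vanish on the obstacles other than the $B_i$, $i\in\cJ$. There is $y\in\cV$, supported in $O$, equal to $z$ on $B_i$ for $i\in\cJ$ and to $0$ on the other balls, such that $\|\nabla y\|_2^2\lesssim\sum_{i\in\cJ}\|z\|_{(i)}^2$.
\end{lemme}
\begin{proof}
Let $c$ be a contact of a ball $B_i$ with $i\in\cJ$. Take a cut-off $\vartheta$, equal to $1$ on $2Z_c$ and supported in $4Z_c$. Consider the annulus $4Z_c\setminus\overline{2Z_c}$, deprived of the second obstacle if that obstacle is not indexed by $\cJ$. After scaling, this is an annulus or a small smooth perturbation of a half annulus. Its Bogovskii operator $\mathfrak B$ \cite[Section III.3]{Gal} is therefore uniformly bounded. The field $y_c=\vartheta z-\mathfrak B[\nabla\vartheta\cdot z]$ is divergence-free, equals $z$ on $2Z_c$, and vanishes on the obstacles not indexed by $\cJ$. It satisfies $\|\nabla y_c\|_2\lesssim\|z\|_{(i)}$.

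Set $z'=z-\sum_cy_c$. For $i\in\cJ$, write $z'=\curl A_i$ on $\frac54B_i$, where the scaled $H^2$ norm of $A_i$ is controlled by the scaled $H^1$ norm of $z'$. For each contact $c$ of $B_i$, we have $A_i=\nabla g_c$ on $2Z_c$, with $g_c\in H^3$ of mean zero. Subtracting from $A_i$ the gradient of a truncation of $g_c$, we may assume that $A_i=0$ on $Z_c$. By (G2), $y_i=\curl(\chi_iA_i)$ then equals $z'$ on $B_i$ and vanishes on all other obstacles. By (G1), $\|\nabla y_i\|_2\lesssim\|z\|_{(i)}$. We take $y=\sum_cy_c+\sum_iy_i$.
\end{proof}

Data which jump at a contact have no lifting of bounded energy. The following substitute is proved in Appendix \ref{app}.

\begin{lemme}\label{lem_lub}
Let $V$ be a smooth divergence-free field on $B_i^*$. There is $\psi_i[V]\in\cV$, supported in $B_i^*$, equal to $V$ on $B_i$ and to $0$ on the other balls, such that
$$
\|\psi_i[V]\|_p\lesssim a_i^{3/p}|V|_{(i)}\quad(p<4),\qquad|(\psi_i[V],v)|\lesssim a_i^{1/2}|V|_{(i)}\|\nabla v\|_{L^2(B_i^*)}\quad(v\in\cV^N).
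$$
If $B_i$ has no contact, the second bound holds for all $v\in\cV$.
\end{lemme}

In particular, with $\Psi=\sum_i\psi_i[V_i]$, we have for $2\le p<4$:
\begin{equation}\label{apriori}
u^N=\Psi-\Pi\Psi,\qquad\|\nabla\Pi\Psi\|_2\lesssim E_0,\qquad\|\Psi\|_p\lesssim N^{1/2-3/p}E_0.
\end{equation}

\subsection{The drag of a union of balls}

We show that a union of balls has strictly less drag than its parts taken separately. Here we assume $r_i\ge\kappa R_0$ for all $i$.

\begin{lemme}\label{lem_radon}
Let $e$ be a unit vector, $L\ge R_0$, $\cA$ a set of indices and $b=\sum_{i\in\cA}m_i$. Let $\theta$ be the sum of the $m_i$ over those $i\in\cA$ for which $|x_i-x_k|<L/N$ for some $k\in\cA\setminus\{i\}$. There is a field $A$ on $\R^3$ such that $v=\curl A$ equals $e$ on the balls of $\cA$, and
$$
|A|\lesssim b,\qquad|\nabla A(x)|\lesssim\min\Big(1,\sum_{i\in\cA}\frac{a_i}{|x-x_i|}\Big),\qquad\int_{\R^3}|\nabla v|^2\le b-c_0\frac\theta L,
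$$
where $c_0>0$ depends only on $\kappa$ and $R_0$.
\end{lemme}
\begin{proof}
For $n\in\mathbb S^2$, let $J_{i,n}=\{x\cdot n:x\in B_i\}$, $J_n=\bigcup_{i\in\cA}J_{i,n}$ and $H_n(t)=|J_n\cap(-\infty,t)|$. Set
$$
A(x)=\frac32\oint_{\mathbb S^2}H_n(x\cdot n)\,e\times n\,dn,\qquad\text{so that}\qquad v(x)=\oint_{\mathbb S^2}g(n,x\cdot n)\,dn
$$
with $g(n,t)=\frac32(e-(e\cdot n)n)\mathbf 1_{J_n}(t)$. Then $v=e$ on the balls. The first two bounds hold because $x\cdot n\in J_{i,n}$ for a proportion at most $a_i/|x-x_i|$ of the directions.

We have $g(-n,-t)=g(n,t)$. Fourier inversion in $t$ and polar coordinates thus give $\hat v(\xi)=2\pi|\xi|^{-2}\hat g(\xi/|\xi|,|\xi|)$. By Plancherel's formula,
$$
\int_{\R^3}|\nabla v|^2=2\pi\oint_{\mathbb S^2}\int_\R|g|^2\,dt\,dn=\frac{9\pi}2\oint_{\mathbb S^2}\big(1-(e\cdot n)^2\big)|J_n|\,dn.
$$
Replacing $|J_n|$ by $\sum_i2a_i$ would give exactly $b$. Counting multiplicities, we find
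$$
|J_n|\le\sum_{i\in\cA}\Big(2a_i-\frac12\Big|J_{i,n}\cap\bigcup_{k\in\cA\setminus\{i\}}J_{k,n}\Big|\Big).
$$
If $|x_i-x_k|<L/N$, then $|J_{i,n}\cap J_{k,n}|\ge\kappa R_0/N$ on the band $|n\cdot(x_i-x_k)|\le\kappa R_0|x_i-x_k|/L$. This band is a proportion $\kappa R_0/L$ of the sphere, and the mean of $(e\cdot n)^2$ on it is at most $1/2$. The last bound follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}

\subsection{Good holes and mesoscopic scales}

Let $\cG$ be the set of indices $i$ such that $\Lambda_i<1$, $3B_i\subset\Omega$, and $3B_i\cap3B_k=\emptyset$ for all $k\ne i$.

\begin{lemme}\label{lem_good}
For every $i$, we have $\sum_{k\in\cG\setminus\{i\}}m_k/|x_k-x_i|\lesssim1$. If $w\in H^2\cap H^1_0$ and $\|w\|_{H^2}\le1$, then
\begin{gather}
\sum_i\Big(m_i\big(\osc_{3B_i}w\big)^2+\|\nabla w\|_{L^2(3B_i)}^2+m_i\frac{a_i^2}{d_i^2}|w(x_i)|^2\Big)\lesssim N^{-4/3},\label{osc}\\
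\sum_{i\notin\cG}m_i|w(x_i)|^2\lesssim(\eps^N)^2.\label{bad}
\end{gather}
\end{lemme}
\begin{proof}
Let $l\in\cG\setminus\{i\}$ minimize $|x_l-x_i|$. Then $|x_k-x_l|\le2|x_k-x_i|$ for $k\in\cG\setminus\{i\}$. The first sum is thus at most $6\pi+2T_l(\operatorname{diam}\Omega)$, which is bounded since $\lambda_l<1$.

By the Morrey and H\"older inequalities, the first two terms of \eqref{osc} are bounded by
$$
\sum_ia_i^2\|\nabla w\|_{L^6(3B_i)}^2\lesssim\Big(\sum_ia_i^3\Big)^{2/3}\|\nabla w\|_6^2\lesssim N^{-4/3}.
$$
Up to the first term, the third is bounded by $\int_{\bigcup B_i}|w|^2/\dist(\cdot,\partial\Omega)^2$. This is $\lesssim N^{-4/3}$ by H\"older's inequality and Hardy's inequality in $L^6$.

If $3B_i$ meets $3B_k$, then $m_k/|x_k-x_i|\ge\pi\kappa$ by \eqref{H2}, so $\Lambda_i\ge\kappa$. Hence every $i\notin\cG$ satisfies $\Lambda_i\ge\kappa$ or $d_i<3a_i$, and \eqref{bad} follows from \eqref{osc}.
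\end{proof}

We now smooth $\rho^N$ at a variable scale, in the manner of a Calder\'on-Zygmund decomposition. Given a constant $\mu$, call a ball $B(y,s)$ \emph{heavy} if $s\ge N^{-1/3}$ and $\rho^N(B(y,s))\ge\mu s^3$. Heavy balls have bounded radii. Set
$$
\delta(x)=\max\Big\{N^{-1/3},\ \sup_{B(y,s)\text{ heavy}}\big(s-\tfrac12|x-y|\big)\Big\},
$$
and $\delta_i=\delta(x_i)$, $D_i=B(x_i,\delta_i)$, $\tilde\rho=\sum_im_i|D_i|^{-1}\mathbf 1_{D_i}$.

\begin{lemme}\label{lem_scales}
Let $\mu=32M+12\pi R_0$ or $\mu=M/2$. Then $\rho^N(D_i)\lesssim\delta_i^3$, $\tilde\rho\lesssim1$, and
\begin{equation}\label{second}
|\langle\rho^N-\tilde\rho,f\rangle|\lesssim|\delta^2|_m\|f\|_{H^2(\R^3)}.
\end{equation}
For the first value of $\mu$, we have $|\delta^2|_m\lesssim\eps^N$. For the second, we have $\lambda_i\le T_i(\delta_i)$ and $|\delta^2|_m\lesssim N^{-2/3}+\|\rho^N-\rho\|_{H^{-2}(\R^3)}$.
\end{lemme}
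\begin{proof}
By definition, $\rho^N(B(x,t))\le\mu t^3$ for $t\ge\delta(x)$. Since $\delta$ is $\frac12$-Lipschitz, $x\in D_i$ implies $\frac23\delta(x)\le\delta_i\le2\delta(x)$. Thus $\tilde\rho(x)\lesssim\delta(x)^{-3}\rho^N(B(x,2\delta(x)))\lesssim1$, and
\begin{equation}\label{delta4}
|\delta^2|_m^2\lesssim\int\tilde\rho\,\delta^4\lesssim N^{-4/3}+\int_{\{\delta>N^{-1/3}\}}\delta^4.
\end{equation}
The difference $f(x_i)-\oint_{D_i}f$ vanishes for affine $f$. By the Sobolev embedding it is therefore $\lesssim\delta_i^2(\oint_{D_i}|\nabla^2f|^2)^{1/2}$, which gives \eqref{second}.

Let $\mu=32M+12\pi R_0$, and let $x_k$ lie in a heavy ball of radius $s$. Then $s\le1$ and $m_k\le\mu s^3/2$. Hence $T_k(2s)\ge\mu s^2/4\ge8Ms^2$, and $\Lambda_k\ge s^2$. For $t\ge N^{-1/3}$, the set $\{\delta>t\}$ is covered by the doubles of the heavy balls of radius larger than $t$. Vitali's lemma gives $|\{\delta>t\}|\lesssim\sum_{\Lambda_k\ge t^2}m_k$. We integrate against $t^3dt$ and use \eqref{delta4}.

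Let $\mu=M/2$. For $t>\delta_i$, the bound on $\rho^N(B(x_i,\cdot))$ gives $T_i(t)-T_i(\delta_i)\le\frac32\mu t^2\le Mt^2$. Hence $\lambda_i\le T_i(\delta_i)$. Next, let $f=(1-\Delta)^{-1}(\rho^N-\rho)\in L^2(\R^3)$, and let $B$ be heavy, of radius $s$. For a cut-off $\chi$ equal to $1$ on $B$ and supported in $2B$, the choice of $M$ gives
$$
s^3/2\le\langle\rho^N-\rho,\chi\rangle\lesssim s^{-2}\int_{2B}|f|.
$$
So, on $\{\delta>N^{-1/3}\}$, the function $\delta^2$ is dominated by the Hardy-Littlewood maximal function of $f$. We conclude with \eqref{delta4}.
\end{proof}

Unless stated otherwise, we use the first value of $\mu$.

\subsection{Estimates common to all proofs}

The next lemma bounds the velocity seen by one hole. It holds for any radii $N^{-1/3}\lesssim\delta_i\lesssim1$.

\begin{lemme}\label{lem_amb}
Let $g\in L^2$, $c_k\in\R^3$ and $\zeta=S[g-\sum_km_kc_k\sigma_k]$. On $2B_i$ we have
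\begin{equation}\label{far}
\Big|\zeta+\sum_{x_k\in D_i}m_kS[c_k\sigma_k]\Big|\lesssim\alpha_i:=\Big(\oint_{D_i}|\zeta|^2+\delta_i^4|g|^2\Big)^{1/2}+\frac1{\delta_i}\sum_{x_k\in D_i}m_k|c_k|.
\end{equation}
If $c_k=0$ for all $k\notin\cG$, then $\zeta_i=\zeta+U_i[c_i]$ satisfies
\begin{equation}\label{amb}
a_i^{-1/2}\|\zeta_i\|_{(i)}\lesssim\alpha_i+\sum_{x_k\in D_i,\ k\ne i}\frac{m_k|c_k|}{|x_k-x_i|}+\frac{a_i|c_i|}{d_i}.
\end{equation}
\end{lemme}
\begin{proof}
Let $\zeta'=S[g\mathbf 1_{D_i}-\sum_{x_k\in D_i}m_kc_k\sigma_k]$. By (F2), we have $|S[g\mathbf 1_{D_i}]|\lesssim\alpha_i$ and $\oint_{D_i}|\zeta'|^2\lesssim\alpha_i^2$. The field $\zeta-\zeta'$ solves the homogeneous Stokes equations in $\Omega\cap\frac12D_i$, so \eqref{far} follows from (F3).

For $k\in\cG\setminus\{i\}$, (F2) gives $|S[c_k\sigma_k]|\lesssim|c_k|/|x_k-x_i|$ on $2B_i$. For $i\in\cG$, the field $U_i[c_i]-m_iS[c_i\sigma_i]$ solves the homogeneous equations in $B(x_i,d_i)$, where its $L^2$ norm is $\lesssim a_i|c_i|d_i^{1/2}$. By (F3), it is $\lesssim a_i|c_i|/d_i$ on $2B_i$. Thus $\sup_{2B_i}|\zeta_i|$ is bounded by the right-hand side of \eqref{amb}. Finally, $\zeta_i$ solves the Stokes equations with source $g$ in $\Omega\cap2B_i$, and (F3) bounds its gradient.
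\end{proof}

We now prove Stokes' law for the dual problem.

\begin{prop}\label{prop_dual}
Let $0\le\varrho\lesssim1$, $\|\phi\|_2\lesssim1$ and $w=S_\varrho\phi$. Set
$$
\hat w=S\Big[\phi-\sum_{k\in\cG}m_kw(x_k)\sigma_k\Big],\qquad y=\hat w-\Pi\hat w,\qquad\eps=\|\rho^N-\varrho\|_{H^{-2}(\Omega)}+\eps^N.
$$
There are numbers $\tau_k$ with $|\tau|_m\lesssim\eps$ such that $|(y,\psi_k[V])|\le m_k\tau_k|V|_{(k)}$ for all $k$ and all $V$ as in Lemma \ref{lem_lub}.
\end{prop}
\begin{proof}
Let $c_k=w(x_k)$ for $k\in\cG$ and $c_k=0$ otherwise. Then $\hat w=w+\zeta$, where $\zeta=S[\varrho w-\sum_km_kc_k\sigma_k]$. For $f\in L^2$ and $\xi=Sf$,
\begin{equation}\label{zeta}
\int\zeta\cdot f=\langle\varrho-\rho^N,w\cdot\xi\rangle+\sum_km_k\big(w(x_k)-c_k\big)\cdot\xi(x_k)+\sum_km_kc_k\cdot\big(\xi(x_k)-(\xi)_k\big).
\end{equation}
The product $w\cdot\xi$ belongs to $H^2_0(\Omega)$, since $H^2$ is an algebra and both factors vanish on $\partial\Omega$. With \eqref{bad} and \eqref{osc}, we get $\|\zeta\|_2\lesssim\eps$.

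We apply \eqref{amb}. As $\varrho w$ and the $c_k$ are bounded, Lemma \ref{lem_scales} gives $|\alpha|_m\lesssim\|\zeta\|_2+|\delta^2|_m\lesssim\eps$. The sum in \eqref{amb} is $\lesssim\Lambda_i+\delta_i^2$: this is the definition of $\lambda_i$ when $\Lambda_i<1$, and follows from Lemma \ref{lem_good} otherwise. The last term is controlled by \eqref{osc}. Hence $\sum_i\|\zeta_i\|_{(i)}^2\lesssim\eps^2$.

Define $z=w-c_i+\zeta_i$ on $B_i^*$. For $i\notin\cG$ this is $\hat w$. For $i\in\cG$, the ball $B_i^*$ meets no other $B_k^*$, and $z=\hat w$ on $B_i$ by (F4). So $z$ is well defined and coincides with $\hat w$ on all the balls. By \eqref{osc} and \eqref{bad}, $\sum_i\|z\|_{(i)}^2\lesssim\eps^2$. Since $y$ has the least energy among the fields of $\cV$ equal to $\hat w$ on the balls, Lemma \ref{lem_ext} yields $\|\nabla y\|_2\lesssim\eps$.

If $k\in\cG$, then $B_k$ has no contact, and we take $\tau_k=Ca_k^{-1/2}\|\nabla y\|_{L^2(B_k^*)}$. If $k\notin\cG$, then $\psi_k[V]$ vanishes on the spheres indexed by $\cG$, so that
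$$
(y,\psi_k[V])=\int\phi\cdot\psi_k[V]-(\Pi\hat w,\psi_k[V]).
$$
Here $\Pi\hat w\in\cV^N$, and $\Pi\hat w=z-y$ on $B_k^*$. By Lemma \ref{lem_lub}, we may take
$$
\tau_k=Ca_k^{-1/2}\big(a_k\|\phi\|_{L^2(B_k^*)}+\|\nabla z\|_{L^2(B_k^*)}+\|\nabla y\|_{L^2(B_k^*)}\big).
$$
Bounded overlap gives $|\tau|_m\lesssim\eps$.
\end{proof}

\begin{prop}\label{prop_main}
If $0\le\varrho\lesssim1$, then $\|u^N-S_\varrho j^N\|_2\lesssim E_0\big(\|\rho^N-\varrho\|_{H^{-2}(\Omega)}+\eps^N\big)$.
\end{prop}
\begin{proof}
We keep the notation above. Both $u^N$ and $y$ are orthogonal to $\cV^N$, and $u^N-\Psi\in\cV^N$. Hence $(\hat w,u^N)=(y,u^N)=(y,\Psi)$, that is,
$$
\int\phi\cdot(u^N-S_\varrho j^N)=\sum_k(y,\psi_k[V_k])-\sum_{k\notin\cG}m_kV_k\cdot w(x_k).
$$
By Proposition \ref{prop_dual} and \eqref{bad}, this is $\lesssim E_0\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}

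Proposition \ref{prop_main} with $\varrho=\rho$ and Lemma \ref{lem_equiv} give \eqref{main2}.

Now take $\varrho=\tilde\rho$, restricted to $\Omega$. By Lemma \ref{lem_scales}, $\|\rho^N-\tilde\rho\|_{H^{-2}(\Omega)}\lesssim\eps^N$, so that $\|u^N-S_{\tilde\rho}j^N\|_2\lesssim E_0\eps^N$. Since $\bar u=S_{\tilde\rho}[j+(\tilde\rho-\rho)\bar u]$, we have
$$
S_{\tilde\rho}j^N-\bar u=S_{\tilde\rho}h^N+S_{\tilde\rho}[(\rho^N-\tilde\rho)\bar u].
$$
Tested against $\phi\in L^2$, the last term gives $\langle\rho^N-\tilde\rho,\bar u\cdot S_{\tilde\rho}\phi\rangle$, and the product lies in $H^2_0(\Omega)$. Its $L^2$ norm is thus $\lesssim\eps^N\|j\|_2$. Lemma \ref{lem_equiv} now gives \eqref{main1}. Estimate \eqref{main3} follows from \eqref{apriori}, by interpolating $\Pi\Psi+\bar u$ between $L^2$ and $L^6$.

For the corollary, recall that $W^{2,q}\subset C^{0,1}$ when $q>3$. By (F1), $[h]_p\lesssim\|h\|_{BL}$ for $p<3/2$, and $\|\bar u\|_{C^{0,1}}\lesssim\|j\|_q$. The first bound then follows from \eqref{main1}.

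Next, let $f\in H^2_0(\Omega)$ have norm $1$, and let $f_t$ be its convolution with an even mollifier of scale $t\le1$. Then $\|f_t\|_{C^{0,1}}\lesssim t^{-1/2}$ and $\|f-f_t\|_{L^2(\R^3)}\lesssim t^2$. Applying \eqref{second} to $f-f_t$, we get
$$
|\langle\rho^N-\rho,f\rangle|\lesssim t^{-1/2}\|\rho^N-\rho\|_{BL}+t^2+\eps^N.
$$
We take $t=\min(1,\|\rho^N-\rho\|_{BL}^{2/5})$ and use \eqref{main2}. \qed

\subsection{Proof of Theorem \ref{thm2}}

The upper bound is Proposition \ref{prop_main}. Set $\Gamma=\mathcal E^N+R^N$ and $\eps=\Gamma+\Lambda^N\lesssim1$. We have to show that $\eps\lesssim\Gamma$.

Let $L\ge12R_0$ be a parameter. Constants may now depend on $\omega$ and $\rho$, but not on $L$, and $N$ is large in terms of $L$. We call $i$ \emph{isolated} if $|x_i-x_k|\ge L/N$ for all $k\ne i$. We denote by $\theta$ the sum of the $m_i$ over the non-isolated indices. We use the scales $\delta_i$ given by $\mu=M/2$. As $\rho^N-\rho$ is supported in $\omega$, Lemma \ref{lem_scales} gives $|\delta^2|_m\lesssim\Gamma$.

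\medskip

\emph{Decomposition of the dual solution.} Fix a unit vector $e$ and a field $w\in\cV\cap C_c^\infty(\Omega)$ equal to $e$ near $\omega$. Let $\phi=-\Delta w+\rho w$, so that $w=S_\rho\phi$ and $S\phi=w+S[\rho w]$. Let $Y=S\phi-\Pi S\phi$.

Define $Y_k\in\cV$ by $(Y_k,\xi)=(Y,\xi_k)$, where $\xi_k\in\cV$ is any field equal to $\xi$ on $B_k$ and to $0$ on the other balls. Then $Y=\sum_kY_k$, and $Y_k$ solves the homogeneous Stokes equations outside $\overline{B_k}$. Since $(Y_k,\xi)$ depends only on $\xi|_{B_k}$, we use this notation for any divergence-free $\xi$ defined near $B_k$. Set
$$
Y_k^0=m_kS[e\sigma_k],\qquad Y_k^1=Y_k-Y_k^0.
$$
A set of indices as a subscript denotes the sum over that set.

Define the forces by $F_k\cdot V=(Y_k,V)$ for constant $V$, and let $\beta_k=|F_k/m_k-e|$. For all velocities,
$$
\int\phi\cdot(u^N-S_\rho j^N)=\sum_k(F_k-m_ke)\cdot V_k,\qquad\text{so that}\qquad|\beta|_m\lesssim\Gamma.
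$$
Apply Proposition \ref{prop_dual} with $\varrho=\rho$. We have $Y=y+Y^0_\cG$ and $|\tau|_m\lesssim\eps$. For smooth $\xi$, the field $\psi_k[\xi-(\xi)_k]$ has mean zero on every sphere. Therefore
\begin{equation}\label{Y1}
|(Y_k^1,\xi)|\lesssim m_k\big(\beta_k|(\xi)_k|+\tau_k|\xi-(\xi)_k|_{(k)}\big).
\end{equation}
If $\xi$ solves the homogeneous equations in $B(x_k,t)\subset\Omega$ with $t\ge3a_k$, then (F3) gives
\begin{equation}\label{Y2}
|(Y_k^1,\xi)|\lesssim m_k\Big(\beta_k+\frac{\tau_k}{Nt}\Big)\sup_{B(x_k,t)}|\xi|.
\end{equation}
Letting $\xi$ approach a column of $G(\cdot,x)$, we deduce that
\begin{equation}\label{Y3}
|Y_k^1(x)|\lesssim\frac{m_k}{|x-x_k|}\Big(\beta_k+\frac{\tau_k}{N|x-x_k|}\Big)\qquad\text{for }|x-x_k|\ge6a_k.
\end{equation}

Set $\gamma_k=\beta_k+\tau_k/L$ and $\varpi=\Gamma+\eps/L$, so that $|\gamma|_m\lesssim\varpi$. Let $\mathcal M\gamma(i)$ be the centered maximal function of $\gamma$ at $x_i$ with respect to the measure $\rho^N$. Then $|\mathcal M\gamma|_m\lesssim\varpi$ by \cite[Theorem 2.19]{Mat}. Writing $1/r=\int_r^\infty t^{-2}dt$, we also get
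\begin{equation}\label{max}
\gamma_i+\sum_{k\ne i}\frac{m_k\gamma_k}{|x_k-x_i|}\lesssim(1+\lambda_i)\mathcal M\gamma(i).
\end{equation}

For a set of indices $\cA$, let $\zeta_\cA=S[\rho w]-Y^0_\cA$. Let $T_k^\cA$ be the part of $T_k(\delta_k)$ due to the indices in $\cA$. The computation \eqref{zeta} gives $\|\zeta_\cA\|_2\lesssim\Gamma+\sum_{l\notin\cA}m_l$. By (F2) and (F4),
$$
e\cdot(Y^0_l)_k\ge\frac{m_l}{16\pi|x_k-x_l|}-Cm_l\quad(l\ne k),\qquad e\cdot(Y_k^0)_k=1+O(1/N).
$$
Hence \eqref{far} provides numbers $\alpha_k$ such that
\begin{equation}\label{pos}
e\cdot(\zeta_\cA)_k\le-\mathbf 1_{k\in\cA}-\frac{T_k^\cA}{16\pi}+\alpha_k,\qquad|\alpha|_m\lesssim\Gamma+\sum_{l\notin\cA}m_l.
\end{equation}

\medskip

\emph{Step 1: the isolated holes.} Let $\cA$ be the set of all indices, and let $i$ be isolated. The field $\Pi S\phi=w+\zeta_\cA-\sum_kY_k^1$ vanishes on $B_i$, so that
$$
1+e\cdot(\zeta_\cA)_i=\sum_ke\cdot(Y_k^1)_i.
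$$
For $k\ne i$, we bound the terms on the right by \eqref{Y3}. The term $k=i$ is $(Y_i^1,S[e\sigma_i])$. On $B_i$, the field $S[e\sigma_i]$ is $e/m_i$ plus a uniformly smooth field, so this term is $\lesssim\gamma_i$ by \eqref{Y1}. With \eqref{pos} and \eqref{max}, we get
$$
\lambda_i\le T_i(\delta_i)\lesssim\alpha_i+(1+\lambda_i)\mathcal M\gamma(i).
$$
Dividing by $1+\lambda_i$ gives $\Lambda_i\lesssim\alpha_i+\mathcal M\gamma(i)$. Consequently
\begin{equation}\label{iso}
\sum_{i\text{ isolated}}m_i\Lambda_i^2\lesssim\varpi^2.
\end{equation}
Thus $\eps\lesssim\Gamma+\eps/L+\theta^{1/2}$. For $L$ large, this yields
\begin{equation}\label{epstheta}
\eps\lesssim\Gamma+\theta^{1/2},\qquad\varpi\lesssim\Gamma+\theta^{1/2}/L.
\end{equation}
It remains to bound $\theta$.

\medskip

\emph{Step 2: for fixed $L$, if $\Gamma\to0$ along a sequence of configurations, then $\theta\to0$.} Along such a sequence, $N\to\infty$ and $\rho^N\rightharpoonup\rho$. The field $\tilde y=w-\Pi S\phi=Y-S[\rho w]$ is bounded in $\cV$ and equals $e$ on every ball. By \eqref{Y1}, $(Y,\xi)\to\int\rho w\cdot\xi$ for smooth $\xi$. Hence $\tilde y\to0$ weakly in $\cV$ and strongly in $L^2$, and
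\begin{equation}\label{energy}
\|\nabla\tilde y\|_2^2=\sum_kF_k\cdot e-\int\rho w\cdot\tilde y=\sum_km_k+o(1).
\end{equation}

We construct a competitor. Fix $t>0$ small, and then $s>0$ small in terms of $t$. Consider a grid of cubes $Q$ of side $s$. Let $Q'$ and $Q''$ be the concentric cubes of sides $(1-t)s$ and $(1-2t)s$, and let $\Sigma=\R^3\setminus\bigcup Q''$. By averaging over translations, we choose the grid so that
$$
\int_\Sigma|\nabla\tilde y|^2+\rho^N(\Sigma)\lesssim t.
$$
For $N$ large, $\rho^N(Q)\lesssim s^3$. Let $A_Q$ be given by Lemma \ref{lem_radon} for the balls centered in $Q$. Set $v=\sum_Q\curl(\chi_QA_Q)$, where the cut-off $\chi_Q$ equals $1$ on $Q'$ and is supported in $Q$. We have $|A_Q|\lesssim s^3$ and $\|\nabla A_Q\|_{L^2(Q)}\lesssim s^{7/2}$. A center in $Q''$ has all its neighbours within $L/N$ in $Q$. Therefore $|v|\lesssim1$, $\|v\|_2\le C_ts^2$, and
$$
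\|\nabla v\|_2^2\le\sum_km_k-\frac{c_0}L(\theta-Ct)+C_ts.
$$

The field $w-v$ vanishes on the balls contained in some $Q'$. Apply Lemma \ref{lem_ext} to $w-v$ and the remaining balls. We obtain $v'$, supported in $\Sigma$, with $\|\nabla v'\|_2\lesssim1$ and $\tilde y-v-v'\in\cV^N$. Since the support of $v'$ has volume $O(N^{-2})$, we also have $\|v'\|_2\to0$. Now $(\tilde y,\xi)=-\int\rho w\cdot\xi$ for $\xi\in\cV^N$, so that
$$
\|\nabla\tilde y\|_2^2\le(\tilde y,v)+C\sqrt t+C_ts^2+o(1).
$$
Using $2(\tilde y,v)\le\|\nabla\tilde y\|_2^2+\|\nabla v\|_2^2$ and \eqref{energy}, we find $\limsup\theta\lesssim L(\sqrt t+C_ts)$. We let $s\to0$, and then $t\to0$.

\medskip

\emph{Step 3: a quantitative bound on $\theta$.} Let $\cI\subset\cG$ be the set of isolated indices with $\Lambda_i<1$. Let $\cB$ be its complement, and $b=\sum_{k\in\cB}m_k$. By \eqref{iso} and \eqref{epstheta}, $b\lesssim\theta+\Gamma^2$.

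Since $Y_\cB$ is orthogonal to $\cV^N$, we have $(Y,Y_\cB)=(w+S[\rho w],Y_\cB)$. Hence
$$
\|\nabla Y_\cB\|_2^2=F_\cB\cdot e+X,\qquad X=(S[\rho w]-Y_\cI,Y_\cB).
$$
Let $A$ be given by Lemma \ref{lem_radon} for $\cB$. Let $v=\curl(\chi A)$, where $\chi\in C_c^\infty(\Omega)$ is a fixed cut-off equal to $1$ near $\omega$. Then $\|\nabla v\|_2^2\le b-c_0\theta/L+Cb^{3/2}$ and $(Y_\cB,v)=F_\cB\cdot e$. Moreover, $|F_\cB\cdot e-b|\lesssim\Gamma b^{1/2}$. From $\|\nabla Y_\cB\|_2^2\ge2(Y_\cB,v)-\|\nabla v\|_2^2$, we obtain
\begin{equation}\label{Xlow}
X\ge c_0\theta/L-C(\Gamma b^{1/2}+b^{3/2}).
\end{equation}

To bound $X$ from above, we write
$$
X=(\zeta_\cI,Y^0_\cB)+(S[\rho w],Y^1_\cB)-(Y^0_\cI,Y^1_\cB)-(Y^1_\cI,Y_\cB),
$$
and we set $T=\sum_{k\in\cB}m_kT_k^\cI$. By \eqref{pos}, the first term is at most
$$
-\frac{T}{16\pi}+Cb^{1/2}(\Gamma+b).
$$

For the second term, $S[\rho w]$ is Lipschitz by (F1). Near $\omega$, we split it into its mollification at scale $1/N$ and a remainder, which is $O(1/N)$ with bounded gradient. By \eqref{Y1}, the first part contributes at most $C\sum_{k\in\cB}m_k(\beta_k+\tau_k/N)$. By Lemma \ref{lem_ext} with $\cJ=\cB$, the remainder contributes at most $Cb^{1/2}/N$. So the second term is $O(\Gamma b^{1/2})$.

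For the third term we use \eqref{Y3}. By Lemma \ref{lem_good}, the potential of $\cI$ is bounded at every $x_k$, and in particular $T_k^\cI\lesssim1$. Separating the centers inside and outside $D_k$, we get
$$
|(Y^0_\cI,Y^1_\cB)|\lesssim\sum_{k\in\cB}m_k\Big(\beta_k+\frac{\tau_kT_k^\cI}L+\frac{\tau_k}{N\delta_k}\Big)\lesssim\Gamma b^{1/2}+\varpi\sqrt T.
$$

For the last term, let $l\in\cI$. We have $\sum_{k\in\cB}m_k/|x_k-x_l|\le\lambda_l+M\delta^2+b/\delta$ for every $\delta>0$, and we take $\delta=b^{1/3}$. By \eqref{Y3} and \eqref{max}, on $B(x_l,L/(2N))$,
$$
|Y_\cB|\lesssim\sum_{k\in\cB}\frac{m_k(1+\gamma_k)}{|x_k-x_l|}\lesssim\Lambda_l+b^{2/3}+\mathcal M\gamma(l).
$$
Then \eqref{Y2} and \eqref{iso} give $|(Y^1_\cI,Y_\cB)|\lesssim\varpi(\varpi+b^{2/3})$.

We absorb $\varpi\sqrt T$ with the negative term, and find $X\le C(\varpi^2+\Gamma b^{1/2}+b^{4/3})$. With \eqref{Xlow} and \eqref{epstheta}, this gives
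$$
\frac\theta L\lesssim\frac\theta{L^2}+\theta^{4/3}+\Gamma\theta^{1/2}+\Gamma^2.
$$
We now fix $L$ large. Then there is $\theta_0>0$ such that $\theta\le\theta_0$ implies $\theta\lesssim\Gamma^2$. By Step 2, there is $\Gamma_0>0$ such that $\Gamma\le\Gamma_0$ implies $\theta\le\theta_0$. In that case \eqref{epstheta} gives $\eps\lesssim\Gamma$. For $\Gamma>\Gamma_0$, this inequality is trivial. \qed

\subsection{Proof of Theorem \ref{thm3}}

Constants now depend on $C_0$. By \eqref{osc}, $[h^N-h_*^N]_2\lesssim\bar EN^{-2/3}$. So the first claim follows from Theorem \ref{thm1} when $p\le2$.

For larger $p$, note that all indices belong to $\cG$. We apply Lemma \ref{lem_amb} with $\delta_i=C_0N^{-1/3}/2$, $g=j-\rho\bar u$ and $c_i=V_i-\bar u(x_i)$. The $D_i$ are disjoint and $\zeta=-Sh_*^N$, so that
$$
\sum_i\|\zeta_i\|_{(i)}^2\lesssim[h_*^N]_2^2+\bar E^2N^{-4/3}.
$$
The field $\bar u+Sh_*^N=S[\sum_im_ic_i\sigma_i]$ is orthogonal to $\cV^N$. On $B_i$, we have $u^N-\bar u-Sh_*^N=\zeta_i+\bar u(x_i)-\bar u$. Lemma \ref{lem_ext} and \eqref{osc} thus give
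\begin{equation}\label{H1est}
\|\nabla(u^N-\bar u-Sh_*^N)\|_2\lesssim[h_*^N]_2+\bar EN^{-2/3}.
\end{equation}
Let $2\le p\le6$. Then $[h_*^N]_2\lesssim[h_*^N]_p$, and $[h_*^N]_2\lesssim\|u^N-\bar u\|_p+\bar EN^{-2/3}$ by the case $p=2$. With the embedding $H^1\subset L^p$, estimate \eqref{H1est} gives both bounds.

Assume now $\bar u\ne0$, and let $v^N$ be either $u^N$ or $\bar u+Sh_*^N$. It is orthogonal to $\cV^N$. It is bounded in $\cV$ by Lemma \ref{lem_lub} and \eqref{H1est}. Fix $\xi\in\cV\cap C_c^\infty(\Omega)$ with $(\bar u,\xi)=1$. With a cut-off $\vartheta_i$ equal to $1$ on $\frac12D_i$ and supported in $D_i$, set
$$
\xi^N=\sum_i\curl\big(\tfrac12\vartheta_i\,\xi(x_i)\times(x-x_i)\big).
$$
This field is bounded and has mean zero on each $D_i$, so it tends weakly to $0$ in $L^2$. It also satisfies $|\Delta\xi^N|\lesssim N^{2/3}$. Since $\xi^N=\xi(x_i)$ on $B_i^*$, Lemma \ref{lem_ext} and \eqref{osc} give $(v^N,\xi-\xi^N)\to0$. But
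$$
(v^N,\xi-\xi^N)=1-\int g\cdot\xi^N-\int(v^N-\bar u)\cdot\Delta(\xi-\xi^N).
$$
Hence $\|v^N-\bar u\|_1\gtrsim N^{-2/3}$ for $N$ large. Both $\|u^N-\bar u\|_p$ and $[h_*^N]_p$ therefore dominate the additive error, which can be dropped. \qed

\subsection{Proof of Theorem \ref{thm4}}

Constants now depend on the law. The density $\rho$ is bounded, and $j\in L^2$ by the Cauchy-Schwarz inequality. Moreover, $\mathbb P(\mathcal O^N)\ge(1-C/N)^N-C/N\ge c_1>0$ for $N$ large.

We first estimate $\lambda_i$, conditionally on $(x_i,r_i,V_i)$. For $s=2^{-n}\operatorname{diam}\Omega$ with $n\ge0$, let $X_s=T_i(s)-\mathbb ET_i(s)$. We have $\mathbb ET_i(s)\le2\pi\|\rho\|_\infty s^2\le Ms^2/8$, whence $\lambda_i\le\sup_s(X_s-Ms^2/8)_+$. The Marcinkiewicz-Zygmund inequality gives $\mathbb E|X_s|^{9/4}\lesssim N^{-9/8}s^{3/4}$. Therefore
$$
\mathbb E\lambda_i^2\lesssim\sum_ss^{-1/2}\,\mathbb E|X_s|^{9/4}\lesssim N^{-9/8}.
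$$
For $k\ne i$, removing the $k$-th ball lowers $\lambda_i$ by at most $m_k/|x_k-x_i|$, and $\mathbb E[|V_k|^2|x_k-x_i|^{-2}]\lesssim1$. Thus $\mathbb E[|V_k|^2\lambda_i^2]\lesssim N^{-9/8}$ for all $i,k$. Taking $E_0=|V|_m$, we find that the additive error in \eqref{main1} satisfies $\mathbb E(\bar E\eps^N)^2\lesssim N^{-9/8}$.

On the other hand, $Sh^N$ is the average of the independent, centered, $L^2(\Omega)$-valued variables
$$
\Xi_i=S\big[6\pi r_i(V_i-\bar u(x_i))\delta_{x_i}-(j-\rho\bar u)\big],
$$
which have finite variance. So $\mathbb E[h^N]_2^2\lesssim1/N$, and \eqref{main1} gives the upper bound.

Suppose that $\Xi_1=0$ almost surely. Then $V_1=\bar u(x_1)$ almost surely, since $S[j-\rho\bar u]$ is bounded and the Green tensor is not. This forces $j=\rho\bar u$, then $\bar u=0$ and $V_1=0$, which is excluded. So $\int\Xi_1\cdot\phi$ has positive variance for some $\phi\in L^2$. By the central limit theorem, $\mathbb P([h^N]_2\le tN^{-1/2})\le c_1/2$ for some $t>0$ and all large $N$. Hence $\mathbb E([h^N]_2^2\,|\,\mathcal O^N)\gtrsim1/N$, and \eqref{main1} gives the lower bound. \qed

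\section{Final remarks}\label{sec_final}

The rate $N^{-2/3}$ is attained. Take $\rho\ge0$ and a field $V$, both smooth with compact support, and $j=\rho V$. Place the centers at the points of a lattice of mesh $s$ where $\rho>0$, with $m_i=s^3\rho(x_i)$ and $V_i=V(x_i)$. Then $N$ is of order $s^{-3}$ and \eqref{D} holds. By the midpoint rule, $\rho^N-\rho$ and $j^N-j$ are $O(s^2)$ in $(H^2)^*$. So \eqref{main2} gives an error $O(N^{-2/3})$ in $L^2$.

The ranges of $p$ cannot be enlarged. Assumption \eqref{H3} allows one ball of radius $1/N$ to have a velocity of order $\sqrt N$, and then $u^N$ is unbounded in $L^p$ for $p>6$. Without separation, \eqref{main3} fails for $p\ge4$. Indeed, fix $N$ and let two equal balls at distance $\ell_0$ approach each other with unit relative speed. A flux $\pi r^2$ crosses the coaxial cylinder of radius $r$ in the gap, whose area is $O(r(\ell_0+r^2))$. H\"older's inequality on these cylinders gives $\|u^N\|_4^4\ge c_N|\log\ell_0|$ as $\ell_0\to0$.

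Two points are left open. For general configurations and $2<p<4$, we only prove the interpolated bound \eqref{main3}, and we do not claim that it is sharp. Also, the lower bound of Theorem \ref{thm2} is proved only for radii bounded below and holes that stay away from $\partial\Omega$.

\appendix
\section{Lubrication between two obstacles}\label{app}

We prove Lemma \ref{lem_lub}. By scaling, we assume $a_i=1$ and $|V|_{(i)}=1$. Let $A_0$ be a vector potential of $V$ on $B_i^*$, bounded in $C^4$. If $B_i$ has no contact, we take $\psi_i[V]=\curl(\chi_iA_0)$. All constants below are independent of the widths of the gaps.

\medskip

\emph{Construction near a contact $c$.} Choose coordinates $(x',x_3)$ centered at $c$ such that, in $10Z_c$, the ball $B_i$ is $\{x_3>\gamma_+(x')\}$ and the other obstacle is $\{x_3<\gamma_-(x')\}$, with $\nabla\gamma_\pm(0)=0$. The functions $\gamma_\pm$ are bounded in $C^5$, and $\ell=\gamma_+-\gamma_-$ satisfies $D^2\ell\ge\frac12I$. In particular,
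$$
|x'|^2+|\gamma_\pm|+|\nabla\gamma_\pm|^2\lesssim\ell\lesssim1.
$$
Let $\bar V(x')=V(x',\gamma_+(x'))$ and $t=(x_3-\gamma_-)/\ell$. Primes denote horizontal components and derivatives.

We look for a field $\psi=(\partial_3\Phi,-\div'\Phi)=\curl A_c$ on $4Z_c$, where $A_c=(\Phi_2,-\Phi_1,0)$ and
$$
\Phi=\begin{cases}
W+\int_{\gamma_+}^{x_3}V'(x',s)\,ds,&x_3\ge\gamma_+,\\
(3t^2-2t^3)W+(t^3-t^2)\ell\,\bar V',&\gamma_-\le x_3\le\gamma_+,\\
0,&x_3\le\gamma_-.
\end{cases}
$$
Here $W=W(x')\in\R^2$ is to be chosen. The function $\Phi$ is $C^1$ across both surfaces. We have $\psi=V$ in $B_i$ provided that
\begin{equation}\label{flux}
\div W=\bar V'\cdot\nabla\gamma_+-\bar V_3.
\end{equation}

We set $12W=6\ell\bar V'-\ell^3\nabla P_0-R$, with $P_0=(\alpha+\beta\cdot x')\ell^{-2}$. In the gap we then have $\partial_3^2\psi'=\nabla P_0+\ell^{-3}R$. Condition \eqref{flux} becomes $\div(\ell^3\nabla P_0+R)=f$, where $f$ is a given function, bounded in $C^3$. Now
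$$
\ell^3\nabla P_0=\ell\beta-2(\alpha+\beta\cdot x')\nabla\ell,\qquad\div(\ell^3\nabla P_0)=-\beta\cdot\nabla\ell-2(\alpha+\beta\cdot x')\Delta\ell.
$$
At the origin, this divergence has value $-2\alpha\Delta\ell$ and gradient $-(D^2\ell+2\Delta\ell\,I)\beta-2\alpha\nabla\Delta\ell$. So there are bounded $\alpha\in\R$ and $\beta\in\R^2$ such that $f_1=f-\div(\ell^3\nabla P_0)$ is $O(|x'|^2)$. We take $R=x'\int_0^1sf_1(sx')\,ds$. Then $\div R=f_1$ and $|R|\lesssim|x'|^3\lesssim\ell^{3/2}$.

The field $W$ is bounded in $C^3$, and $|W|\lesssim\ell^{1/2}$. In the gap, $|\nabla'^k\partial_3^nt|\lesssim\ell^{-k/2-n}$, and therefore
$$
|\nabla'^k\partial_3^n\Phi|\lesssim\ell^{(1-k)/2-n}\qquad(k+n\le3).
$$
With the pressure $P=P_0+\partial_3\psi_3$, we get
$$
\Delta\psi-\nabla P=\big(\Delta'\psi'+\ell^{-3}R-\nabla'\partial_3\psi_3,\ \Delta'\psi_3\big).
$$
Hence, in the gap,
\begin{equation}\label{res}
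|\psi|\lesssim\ell^{-1/2},\qquad|\Delta\psi-\nabla P|\lesssim\ell^{-3/2}.
\end{equation}

\medskip

\emph{Gluing.} The first formula for $\Phi$ defines a potential of $V$ on the whole of $4Z_c$. So $A_c=A_0+\nabla g_c$ on $B_i\cap4Z_c$, with $g_c$ bounded in $C^3(4Z_c)$. Take cut-offs $\vartheta_c$, equal to $1$ on $2Z_c$ and supported in $3Z_c$. Summing over the contacts of $B_i$, set
$$
A=\sum_c\vartheta_cA_c+\chi_i\Big(1-\sum_c\vartheta_c\Big)A_0+\chi_i\sum_cg_c\nabla\vartheta_c,\qquad\psi_i[V]=\curl A.
$$
On $B_i$ we have $A=A_0+\nabla\sum_c\vartheta_cg_c$, so $\psi_i[V]=V$. On the other obstacles, $A=0$ by (G1) and (G2).

In $2Z_c$, the field $\psi_i[V]$ is the field $\psi$ built above. Outside the $Z_c$ it is bounded in $W^{1,\infty}$, since $\ell\gtrsim1$ in that part of the gaps. By \eqref{res}, each gap contributes $\lesssim\int\ell^{1-p/2}dx'$ to $\|\psi_i[V]\|_p^p$. As $\ell\gtrsim|x'|^2$, this is bounded for $p<4$.

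Finally, let $v\in\cV^N$. Take cut-offs $\vartheta'_c$, equal to $1$ on $Z_c$ and supported in $2Z_c$. The part of $(\psi_i[V],v)$ weighted by $1-\sum_c\vartheta'_c$ is $\lesssim\|\nabla v\|_{L^2(B_i^*)}$. Since $v$ is divergence-free and vanishes on the obstacles,
$$
\int\vartheta'_c\nabla\psi:\nabla v=-\int_{\rm gap}\vartheta'_c(\Delta\psi-\nabla P)\cdot v-\int_{\rm gap}\big((\nabla\psi-PI)\nabla\vartheta'_c\big)\cdot v.
$$
On the support of $\nabla\vartheta'_c$ in the gap, $\ell\gtrsim1$. By \eqref{res} and the Poincar\'e inequality in $x_3$, the right-hand side is bounded by a constant times
$$
\Big(\int_{\rm gap}\ell^{-1}\Big)^{1/2}\Big(\int_{\rm gap}\ell^{-2}|v|^2\Big)^{1/2}\lesssim\|\nabla v\|_{L^2(B_i^*)}.
$$
This ends the proof. \qed

\begin{thebibliography}{99}
\bibitem{All} G. Allaire, \emph{Homogenization of the Navier-Stokes equations in open sets perforated with tiny holes I}, Arch. Ration. Mech. Anal. 113 (1991), 209--259.
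\bibitem{CH} K. Carrapatoso, M. Hillairet, \emph{On the derivation of a Stokes-Brinkman problem from Stokes equations around a random array of moving spheres}, Comm. Math. Phys. 373 (2020), 265--325.
\bibitem{CM} D. Cioranescu, F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, vol. II, Pitman, 1982.
\bibitem{DGR} L. Desvillettes, F. Golse, V. Ricci, \emph{The mean-field limit for solid particles in a Navier-Stokes flow}, J. Stat. Phys. 131 (2008), 941--967.
\bibitem{EH} M. Eden, R. M. H\"ofer, \emph{Reactive flow around spherically evolving particles in critical and supercritical dilute regimes}, arXiv:2608.28489.
\bibitem{Gal} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations}, 2nd ed., Springer, 2011.
\bibitem{GV} D. G\'erard-Varet, \emph{A simple justification of effective models for conducting or fluid media with dilute spherical inclusions}, arXiv:1909.11931.
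\bibitem{GM} M. Giaquinta, G. Modica, \emph{Non linear systems of the type of the stationary Navier-Stokes system}, J. Reine Angew. Math. 330 (1982), 173--214.
\bibitem{GH} A. Giunti, R. M. H\"ofer, \emph{Homogenization for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes}, arXiv:1809.04491.
\bibitem{Hil} M. Hillairet, \emph{On the homogenization of the Stokes problem in a perforated domain}, Arch. Ration. Mech. Anal. 230 (2018), 1179--1228.
\bibitem{HK} M. Hillairet, T. Kela\"{\i}, \emph{Justification of lubrication approximation: an application to fluid/solid interactions}, arXiv:1506.04690.
\bibitem{HJ} R. M. H\"ofer, J. Jansen, \emph{Convergence rates and fluctuations for the Stokes-Brinkman equations as homogenization limit in perforated domains}, arXiv:2004.04111.
\bibitem{HMS} R. M. H\"ofer, A. Mecherbet, R. Schubert, \emph{Derivation of the monokinetic Vlasov-Stokes equations}, arXiv:2511.14612.
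\bibitem{JLP} W. Jing, Y. Lu, C. Prange, \emph{Unified quantitative analysis of the Stokes equations in dilute perforated domains via layer potentials}, Multiscale Model. Simul. (2025).
\bibitem{Kang} K. Kang, \emph{On regularity of stationary Stokes and Navier-Stokes equations near boundary}, J. Math. Fluid Mech. 6 (2004), 78--101.
\bibitem{LX} H. Li, L. Xu, \emph{Estimates for stress concentration between two adjacent rigid inclusions in Stokes flow}, arXiv:2310.09498.
\bibitem{MK} V. A. Marchenko, E. Ya. Khruslov, \emph{Homogenization of partial differential equations}, Birkh\"auser, 2006.
\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{MH} A. Mecherbet, M. Hillairet, \emph{$L^p$ estimates for the homogenization of Stokes problem in a perforated domain}, arXiv:1611.06077.
\bibitem{PV} G. C. Papanicolaou, S. R. S. Varadhan, \emph{Diffusion in regions with many small holes}, Lecture Notes in Control and Information Sciences 25, Springer, 1980, 190--206.
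\end{thebibliography}

\end{document}
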